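\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\LCS}{LCS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ternary Synchronization Strings by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A synchronization string labels the positions of a message so that they can
be recovered after insertions and deletions.  Xu, Fu, Qiao, and Tao recently
showed that three symbols are enough: ternary $2001/2002$-synchronization
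strings exist at every length, and with computer assistance the parameter
can be lowered to any $\eps>215/216$.  We give a short, self-contained proof
of a statement that contains both results: there are ternary
$196/197$-synchronization strings of all lengths.

The earlier proof applies the Lov\'asz Local Lemma to a random image of a
Thue word under a Brinkhuis substitution.  Ours uses none of these tools and
no computer.  We describe a ternary word by the letters at which it changes
direction around the triangle $\Z_3$.  The description can always be
continued in two ways, while a square or an approximate square makes its
last letters redundant.  One weighted count shows that these obstructions
cannot exhaust the continuations.  The same count gives more than $e^{n/7}$
valid words of each length $n$.
\end{abstract}

\section{Introduction}

A synchronization string is a word in which any two adjacent factors are far
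apart in edit distance.  Xu, Fu, Qiao, and Tao~\cite{XFQT26} proved that
arbitrarily long ones exist over three letters, the fewest possible.  We
prove their theorem, with a better constant, by an elementary counting
argument.  The proof occupies
Sections~\ref{sec:prelim}--\ref{sec:ternary}, with a few lines of arithmetic
in the appendix, and it relies on no cited result.

\subsection{Motivation and previous work in insertion--deletion coding}

After an insertion or a deletion, a receiver no longer knows which position
each symbol came from.  Haeupler and Shahrasbi~\cite{HS17} proposed tagging
the symbols with the letters of a fixed word, from which most positions can
be reconstructed.  An ordinary error-correcting code then repairs the rest;
see~\cite{HS21} for a survey.  The property required of the fixed word is
stated in terms of the insertion--deletion distance $\ED$.

\begin{definition}[Synchronization string]\label{def:sync}
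Let $0\le\eps<1$.  A word $S$ is an \emph{$\eps$-synchronization string} if
\[
  \ED(X,Y)>(1-\eps)\bigl(|X|+|Y|\bigr)
\]
whenever $X$ and $Y$ are nonempty and $XY$ is a factor of $S$.
\end{definition}

The condition passes to factors of $S$, and it becomes stronger as $\eps$
decreases.

\subsection{Pattern avoidance and the extremal alphabet question}

Taking $X=Y$ shows that a synchronization string contains no \emph{square}
$XX$.  This rules out two letters, while Thue~\cite{Thu06} showed that
squares can be avoided over three.  Cheng, Haeupler, Li, Shahrasbi, and
Wu~\cite{CHLSW19} constructed synchronization strings over four letters and
left the ternary case open.

It was settled in~\cite[Theorem~1.2]{XFQT26} with $\eps=2001/2002$.  That
proof starts from Thue's word and the computer-found square-free
substitution of Ekhad and Zeilberger~\cite{EZ98}.  It bounds the conditional
min-entropy of an interval, applies the asymmetric local lemma to
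equal-length intervals at all long scales, and then passes to unequal
lengths.  The refinement to every $\eps>215/216$
in~\cite[Theorem~1.5]{XFQT26} uses a substitution with $952$ images per
letter and a computer check of millions of deletion patterns.

\subsection{Our results}

\begin{theorem}[Ternary synchronization strings and optimality]
\label{thm:main}
Ternary $196/197$-synchronization strings of length $n$ exist for all
$n\ge1$.  No smaller alphabet carries $\eps$-synchronization strings of all
lengths, for any $\eps<1$.
\end{theorem}

Since $196/197<215/216<2001/2002$, this contains both the main theorem
of~\cite{XFQT26} and its computer-assisted refinement.  The proof also
counts the words.

\begin{corollary}[Exponential abundance]\label{cor:count}
For every $n\ge1$, at least $(5/3)^{2n/7}>e^{n/7}$ ternary words of length
$n$ are $196/197$-synchronization strings.  There is also an infinite
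ternary $196/197$-synchronization string.
\end{corollary}

The corresponding count in~\cite[Theorem~1.6]{XFQT26} is $e^{n/9}$ for
$n\ge504$, with the weaker parameter.

\subsection{Proof overview}

\paragraph{A binary tree of ternary words.}
A ternary word with no two equal neighbors is a walk on $\Z_3$ with steps
$\pm1$.  We use walks that go alternately up and down, in runs of two,
three, or four steps, with consecutive runs of different lengths.  Such a
walk is determined by the letters at the ends of its runs, which we call its
skeleton.  Every skeleton can be extended by one letter in exactly two ways.

\paragraph{Obstructions erase choices.}
A square in the walk forces the skeleton to repeat itself with an even
period $p\ge4$.  When this first happens, the last $p$ letters of the
skeleton are, apart from a boundary case, determined by the earlier ones.
Likewise, if the walk first contains adjacent factors $X,Y$ at small
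positive distance, then the part of the skeleton that produces $Y$ is
determined by the earlier part and a list of a few edits.

\paragraph{One count for all scales.}
Each skeleton letter carries a factor $3/5$ of weight.  Extending all
unobstructed skeletons by one letter multiplies their total weight by $1.2$.
Squares take back at most $0.184$ times the original total, up to a boundary
term, and approximate squares at most $0.014$ times.  Because
$0.184+0.014<0.2$, the total weight cannot be finite.

\subsection{Related work}

\paragraph{Synchronization strings.}
The idea of setting the branching of a square-free ternary family against
the number of words near a given word is due to~\cite{XFQT26}.  Counting
nearby words by their alignments is standard~\cite{HS17,CHLSW19}, and the
remark that an inserted letter has only two possible values appears
in~\cite[Appendix~D]{XFQT26}.

\paragraph{Pattern avoidance.}
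Our encoding comes from Shur~\cite{Shu10}, who built on Pansiot's binary
encoding~\cite{Pan84} to represent ternary square-free words by walks in
$K_{3,3}$.  A skeleton is a non-backtracking walk in his graph.
Proposition~\ref{prop:squares} is essentially that case
of~\cite[Lemma~4]{Shu10}, restated for linear words and for vertices in
place of edge labels; we include a proof.  Camungol and
Rampersad~\cite{CR16} avoided approximate squares over large alphabets by
entropy compression.

\paragraph{Counting tools.}
The weighted count is a form of Golod's power series method, as applied to
words by Bell and Goh~\cite{BG07} and Ochem~\cite{Och16}.  It is closely
related to the arguments of Miller~\cite{Mil12} and Rosenfeld~\cite{Ros20}.
Rosenfeld and Shen~\cite{RS25} use such weights to keep adjacent blocks far
apart in Hamming distance.  Over three letters, counts of this kind have
relied on a computer to handle short squares~\cite{Kol07,Ros26}.  Our
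contribution is to count Shur's walks instead of words.  There the count
closes by hand, with enough room left to exclude approximate squares as
well.

\paragraph{Organization.}
Section~\ref{sec:prelim} describes edit scripts, and
Section~\ref{sec:source} introduces skeletons.  Theorem~\ref{thm:main} is
proved in Section~\ref{sec:ternary} and Corollary~\ref{cor:count} in
Section~\ref{sec:abundance}.  Appendix~\ref{app:numbers} checks the
numerical inequalities.

\section{Preliminaries}\label{sec:prelim}

Our alphabet is $\Z_3=\{0,1,2\}$.  A word $a_1\cdots a_m$ has \emph{period}
$p$ if $a_i=a_{i-p}$ for $p<i\le m$.  An optimal way to turn $X$ into $Y$
keeps a longest common subsequence, so
\begin{equation}\label{eq:lcs}
  |X|+|Y|=2\LCS(X,Y)+\ED(X,Y).
\end{equation}

A \emph{$(c,d)$-script} is a sequence of $c+d$ instructions, of which $c$
are \textsf{copy} and each of the other $d$ is \textsf{skip}, \textsf{up},
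or \textsf{down}.  There are $3^d\binom{c+d}{d}$ of them.

\begin{lemma}[Edit scripts]\label{lem:script}
Let $UXY$ be a ternary word with no two equal neighbors, where $X$ and $Y$
are nonempty.  Put $c=\LCS(X,Y)$ and $d=\ED(X,Y)$.  Then $Y$ can be
recovered from the word $UX$ and a suitable $(c,d)$-script.
\end{lemma}

\begin{proof}
Read $X$ and $Y$ from left to right along a longest common subsequence.
Write \textsf{copy} for each matched pair and \textsf{skip} for each
unmatched letter of $X$.  For each unmatched letter of $Y$, write
\textsf{up} or \textsf{down} according as it is one more or one less than
the letter preceding it in $XY$.  By~\eqref{eq:lcs}, this is a
$(c,d)$-script.  The number of \textsf{copy} and \textsf{skip} instructions
is $|X|$, which locates $X$ at the end of $UX$.  Running the script on $X$
then produces $Y$.
\end{proof}

\section{The square-free source: zigzag words}\label{sec:source}

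\begin{definition}[Skeletons and zigzags]\label{def:skeleton}
A \emph{skeleton} is a word $z=z_1\cdots z_n$ over $\Z_3$ with $n\ge2$ and
$z_{i+2}\ne z_i$ for all $i\le n-2$.  Its \emph{zigzag} $W(z)$ is the word
that starts at $z_1$, goes to $z_2$ by steps of $+1$, goes to $z_3$ by steps
of $-1$, and continues in alternating directions until it reaches $z_n$.
Each of these $n-1$ \emph{runs} takes $2$, $3$, or $4$ steps; exactly one of
these numbers is correct modulo $3$.
\end{definition}

For example, with the skeleton letters underlined,
\[
  W(02201)=\underline0\,1\,\underline2\,1\,0\,\underline2\,
           0\,1\,2\,\underline0\,2\,\underline1 .
\]
Call an interior position of a word a \emph{turn} if its two neighbors carry
the same letter.  In a walk with steps $\pm1$, the turns are the places where
the direction changes.  Three facts follow directly from the definition.

\begin{enumerate}[label=(Z\arabic*),leftmargin=3em]
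\item\label{z:tree}
There are nine skeletons of length two, and every skeleton has exactly two
one-letter extensions.  Extending a skeleton extends its zigzag.
\item\label{z:turns}
The turns of $W(z)$ are the positions of $z_2,\ldots,z_{n-1}$, and no two of
them are adjacent.  Hence any prefix of $W(z)$ that goes beyond the position
of $z_{n-1}$ determines $z_1\cdots z_{n-1}$.
\item\label{z:length}
Consecutive runs have different lengths, because $z_{i+2}\ne z_i$.  Two
consecutive runs therefore take at most $7$ steps, and $m$ consecutive runs
take at most $(7m+1)/2$ steps.
\end{enumerate}

For an even integer $p\ge4$, a \emph{$p$-repeat} in a skeleton is a factor
of length $2p-1$ with period $p$.  A \emph{repeat} is a $p$-repeat for some
even $p\ge4$.

\begin{proposition}[Squares force repeats; cf.~\cite{Shu10}]
\label{prop:squares}
If $W(z)$ contains a square, then $z$ contains a repeat.
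\end{proposition}

\begin{proof}
Let $a_1\cdots a_{2\ell}$ be a square in $W(z)$.  Neighboring letters
differ, so $\ell\ge2$.  Extend the square in both directions to an infinite
walk of period $\ell$, and let $p$ be the number of turns of this walk in
one period.  The direction is the same after a full period, so $p$ is even.
If $p=0$, then $3\mid\ell$ and the square has at least five steps inside one
run, which is impossible.  Thus $p>0$.

The infinite walk has $2p$ turns among the positions $1,\ldots,2\ell$, and
their letters form a word of period $p$.  At the positions
$2,\ldots,2\ell-1$, its turns coincide with those of $W(z)$.  The positions
$1$ and $2\ell$ are not both turns of the infinite walk, since then $\ell+1$
and $\ell$ would be adjacent turns of $W(z)$.  By~\ref{z:turns}, it follows
that $z$ has $2p-1$ consecutive letters with period $p$.  Finally, $p\ne2$
because $z_{i+2}\ne z_i$.
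\end{proof}

\section{Ternary synchronization strings}\label{sec:ternary}

A \emph{close pair} in a word is an occurrence of a factor $XY$ with
\[
  X\ne Y
  \qquad\text{and}\qquad
  \LCS(X,Y)\ge98\,\ED(X,Y).
\]
In particular, $X$ and $Y$ have at least $98$ letters each.  A skeleton is
\emph{good} if it has no repeat and its zigzag has no close pair.  All nine
skeletons of length two are good, and so is every prefix of length at least
two of a good skeleton.  A skeleton is \emph{critical} if it is not good but
is a one-letter extension of a good skeleton.

Put $x=3/5$, and give a skeleton of length $n$ the \emph{weight} $x^{n-2}$.
Let $G$ be the total weight of all good skeletons.

\begin{theorem}[Divergence]\label{thm:diverge}
$G=\infty$.
\end{theorem}

We bound the weight of the two kinds of critical skeleton in terms of $G$.
In both cases, the skeleton is rebuilt from a shorter good prefix.

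\subsection{The weight of repeats}

\begin{lemma}[Repeats]\label{lem:repeats}
The critical skeletons that contain a repeat have total weight at most
$0.184\,G+6$.
\end{lemma}

\begin{proof}
Let $z=z_1\cdots z_n$ be critical and contain a $p$-repeat.  The repeat must
end at $z_n$.  With $j=n-p+1$, this means
\begin{equation}\label{eq:repeat}
  z_i=z_{i-p}\qquad\text{for }j<i\le n,
\end{equation}
so $p$ and $z_1\cdots z_j$ determine $z$.

If $n=2p-1$, then $j=p$.  There are at most $9\cdot2^{p-2}$ such skeletons,
each of weight $x^{2p-3}$.

Now let $n\ge2p$.  Then $z_j\ne z_{j-p}$, since otherwise a $p$-repeat would
end at $z_{n-1}$.  Also $z_j\ne z_{j+2}=z_{j-p+2}$ by~\eqref{eq:repeat}.
The letters $z_{j-p}$ and $z_{j-p+2}$ are distinct, so $z_j$ is the third
letter of the alphabet.  Hence $z$ is determined by $p$ and the good
skeleton $z_1\cdots z_{j-1}$, which is $p$ letters shorter.  For each $p$,
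these critical skeletons therefore weigh at most $x^pG$ in total.

When $p=6$, one more letter is determined.  The letter $z_{j-1}$ differs
from $z_{j-3}$ and from $z_{j+1}=z_{j-5}$, and these two are distinct.  So
for $p=6$ the bound improves to $x^7G$.

Summing over $p=4,6,8,\ldots$ gives a total weight of at most
\[
  \Bigl(x^4+x^7+\frac{x^8}{1-x^2}\Bigr)G+9x\cdot\frac{4x^4}{1-4x^4}
  \le0.184\,G+6,
\]
by Lemma~\ref{lem:numbers}(i).
\end{proof}

\subsection{The weight of close pairs}

\begin{lemma}[Close pairs]\label{lem:close}
The critical skeletons whose zigzag contains a close pair have total weight
at most $0.014\,G$.
\end{lemma}

\begin{proof}
Let $z=z_1\cdots z_n$ be critical, and let $XY$ be a close pair in $W(z)$.
Put $c=\LCS(X,Y)$ and $d=\ED(X,Y)$, so that $d\ge1$ and $c\ge98d$.  Since
$z_1\cdots z_{n-1}$ is good, $Y$ ends beyond the position of $z_{n-1}$.  Let
$z_k$ be the last skeleton letter placed at or before the end of $X$.  Both
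$X$ and $Y$ have at least $98$ letters, so $2\le k<n$.  Record the following
data:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the good skeleton $z_1\cdots z_k$;
\item the number of steps, from $0$ to $3$, between $z_k$ and the end of $X$;
\item a $(c,d)$-script for $Y$, as in Lemma~\ref{lem:script};
\item which of the two letters other than $z_{n-2}$ is $z_n$.
\end{enumerate}
The direction of the run leaving $z_k$ depends only on $k$, so (a) and (b)
determine $W(z)$ up to the end of $X$.  Item (c) extends this to the end of
$Y$, which gives $z_1\cdots z_{n-1}$ by~\ref{z:turns}.  Item (d) gives
$z_n$.  Thus the record determines $z$.

The word $Y$ is produced by the last $n-k$ runs, so
$c\le|Y|\le(7(n-k)+1)/2$ by~\ref{z:length}.  Put $y=x^{2/7}$.  The weight of
$z$ is the weight of $z_1\cdots z_k$ multiplied by
\[
  x^{n-k}\le x^{-1/7}y^c\le\tfrac98\,y^c,
\]
where we used Lemma~\ref{lem:numbers}(ii).  Items (b) and (d) have $8$
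possible values together.  The total weight in question is therefore at most
\begin{equation}\label{eq:sum}
  9G\sum_{d\ge1}\ \sum_{c\ge98d}A(c,d),
  \qquad\text{where}\quad
  A(c,d)=3^d\binom{c+d}{d}y^c .
\end{equation}

It remains to sum two geometric series.  For $c\ge98d$,
Lemma~\ref{lem:numbers}(ii) gives
\[
  \frac{A(c+1,d)}{A(c,d)}=y\Bigl(1+\frac d{c+1}\Bigr)
  <\frac{99}{98}\,y<\frac78,
\]
so the inner sum is at most $8A(98d,d)$.  Next, $d^d/d!\le3^{d-1}$ by
induction, because $(1+1/d)^d<3$.  With Lemma~\ref{lem:numbers}(iii), this
gives
\[
  A(98d,d)\le3^d\,\frac{(99d)^d}{d!}\,x^{28d}
  \le\tfrac13\bigl(891\,x^{28}\bigr)^d
  \le\tfrac13\cdot1800^{-d}.
\]
Hence~\eqref{eq:sum} is at most $24G/1799\le0.014\,G$.
\end{proof}

\subsection{All scales and all adjacent intervals}

\begin{proof}[Proof of Theorem~\ref{thm:diverge}]
Suppose that $G<\infty$.  By~\ref{z:tree}, the one-letter extensions of the
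good skeletons have total weight $2xG=1.2\,G$.  Each of them is either
critical or good of length at least three, and the latter weigh $G-9$ in
total.  Lemmas~\ref{lem:repeats} and~\ref{lem:close} now give
\[
  1.2\,G\le(G-9)+(0.184\,G+6)+0.014\,G=1.198\,G-3,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be good, and let $XY$ be a factor of $W(z)$ with $X$ and $Y$
nonempty.  Proposition~\ref{prop:squares} gives $X\ne Y$.  Since $XY$ is not
a close pair, $\LCS(X,Y)<98\,\ED(X,Y)$, and~\eqref{eq:lcs} yields
\[
  |X|+|Y|<197\,\ED(X,Y).
\]
So $W(z)$ is a $196/197$-synchronization string.  By
Theorem~\ref{thm:diverge}, there are infinitely many good skeletons.  Their
zigzags are arbitrarily long, and taking prefixes gives every length.

Over two letters, a word of length four contains one of the squares $00$,
$11$, $0101$, $1010$.  It is therefore not an $\eps$-synchronization string
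for any $\eps<1$.
\end{proof}

\section{Abundance}\label{sec:abundance}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $s_m$ be the number of ternary $196/197$-synchronization strings of
length $m$.  The property passes to factors, so $s_{m+m'}\le s_ms_{m'}$.  By
Fekete's lemma, $\rho=\lim s_m^{1/m}$ exists and $s_m\ge\rho^m$ for all $m$.

Distinct skeletons have distinct zigzags by~\ref{z:turns}.  If a skeleton of
length $n$ has a zigzag of length $m$, then $m\le7n/2-2$ by~\ref{z:length},
so its weight is at most $y^{m-5}$, where $y=x^{2/7}$.  Thus
$\sum_m s_my^{m-5}\ge G=\infty$, which forces $\rho\ge1/y=(5/3)^{2/7}$.  This
exceeds $e^{1/7}$ because $25/9>e$.  Finally, the valid words form an
infinite, finitely branching tree under the prefix order, and K\"onig's
lemma gives an infinite valid word.
\end{proof}

\section{Consequences and open directions}

The alphabet threshold for synchronization strings follows from the same
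count that proves the existence of long ternary square-free words.  The
treatment of period six in Lemma~\ref{lem:repeats} is what makes room for
approximate squares.  Without it, the margin would be
\[
  2x-1-\frac{x^4}{1-x^2}=-\frac{(x^2+x-1)^2}{1-x^2},
\]
which is not positive for any $0<x<1$.

We have not reproved the other results of~\cite{XFQT26}: the general
transfer theorem, the results on circles and extremal square-free words, and
the randomized algorithm.  Our constant is also not optimized, since we
count many scripts that cannot produce a zigzag.  The best parameter for
three letters is still unknown.

\appendix
\section{Exact calculations}\label{app:numbers}

\begin{lemma}[Numerical bounds]\label{lem:numbers}
Let $x=3/5$ and $y=x^{2/7}$.  Then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $x^4+x^7+x^8/(1-x^2)<0.184$ and $9x\cdot4x^4/(1-4x^4)<6$;
\item $x^{-1/7}<9/8$ and $99y/98<7/8$;
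\item $891\,x^{28}<1/1800$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first expression is $0.1296+0.0279936+0.026244=0.1838376$.  The
second is $5.4\cdot0.5184/0.4816<5.4\cdot1.1<6$.

(ii) We have $(9/8)^7>1+7/8>5/3$.  Also
$0.865^3\cdot0.865^4>0.647\cdot0.559>0.36=y^7$, so $y<0.865$ and
$99y<85.7<98\cdot7/8$.

(iii) Since $x^7<0.028$, we have $x^{28}<6.15\cdot10^{-7}$, and
$891\cdot1800\cdot6.15\cdot10^{-7}<0.99$.
\end{proof}

\end{document}
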